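\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cyc}{Cyc}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{On schurian $S$-rings over $\mathbb{Z}_p\times\mathbb{Z}_{p^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryabov proved that every $S$-ring over $\ZZ_3\times\ZZ_{3^n}$ is schurian. We solve the schurity problem for $\ZZ_p\times\ZZ_{p^n}$ with an arbitrary odd prime $p$. An $S$-ring over this group is schurian if and only if it is cyclotomic on every section isomorphic to $\ZZ_p\times\ZZ_p$ and on every section from one explicit family defined by parabolas. In particular, schurity is decided by the sections $\gen{X}/\rad(X)$, where $X$ is a basic set. We prove that an abelian group of odd order has this property if and only if it is not a direct product of two subgroups of composite order.
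\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written additively. We write $[x]$ for the element of the group ring $\ZZ G$ corresponding to $x\in G$, and put $\un{X}=\sum_{x\in X}[x]$ for $X\subseteq G$.

\begin{defn}
Suppose that a partition of $G$ has $\{0\}$ as a class and is invariant under $x\mapsto -x$. If the elements $\un{X}$, where $X$ runs over the classes, span a subring $\cA$ of $\ZZ G$, then $\cA$ is an \emph{$S$-ring} over $G$. The classes are its \emph{basic sets}, and their number is its \emph{rank}.
\end{defn}

\begin{defn}[P\"oschel \cite{Po}]
An $S$-ring over $G$ is \emph{schurian} if its basic sets are the orbits of the stabilizer of $0$ in some subgroup of $\sym(G)$ containing the translations. If all $S$-rings over $G$ are schurian, then $G$ is a \emph{Schur} group.
\end{defn}

For example, the orbits of a group $K\le\aut(G)$ define a schurian $S$-ring $\cyc(K,G)$, which is called \emph{cyclotomic}.

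Wielandt \cite{Wi} found nonschurian $S$-rings over $\ZZ_p\times\ZZ_p$ for all primes $p\ge5$. Evdokimov, Kov\'acs, and Ponomarenko determined the cyclic Schur groups \cite{EKP1} and reduced the abelian case to a list of candidates \cite{EKP2}. Muzychuk and Ponomarenko \cite{MP} proved that $\ZZ_2\times\ZZ_{2^n}$ is Schur, and Ryabov \cite{Ry1} proved the same for $\ZZ_3\times\ZZ_{3^n}$. The classification of abelian Schur groups was finished in \cite{PR} for odd order and in \cite{Ry2} in general.

For $\ZZ_p\times\ZZ_{p^n}$ with $p\ge5$, this classification says only that some $S$-ring is not schurian. We determine which ones are. The earlier results in this direction known to us concern $n\le2$. The automorphism groups of Cayley digraphs were found in \cite{DW} for $n=1$ and in \cite{Do} for $n=2$, and the $S$-rings over $\ZZ_p\times\ZZ_{p^2}$ whose basic sets have $p$-power size were shown to be schurian in \cite{Ki}.

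To state the results, call a union of basic sets an \emph{$\cA$-set}, and a subgroup which is an $\cA$-set an \emph{$\cA$-subgroup}. If $L\le U$ are $\cA$-subgroups, then $T=U/L$ is an \emph{$\cA$-section}, and the images of the basic sets inside $U$ define an $S$-ring $\cA_T$ over $T$. The \emph{radical} of $X\subseteq G$ is $\rad(X)=\{g\in G:X+g=X\}$.

\begin{defn}
The \emph{principal section} of a basic set $X$ is the $\cA$-section $\gen{X}/\rad(X)$, cf.~\cite{EP4}. We say that $\cA$ is \emph{locally schurian} if $\cA_T$ is schurian for every principal section $T$.
\end{defn}

Throughout the paper $p$ is an odd prime. We identify $\FF_p^*$ with the subgroup of order $p-1$ in $\ZZ_{p^n}^*$, so that it acts on every abelian $p$-group by multiplication.

\begin{defn}\label{types}
$(1)$ Let $G=C\oplus S$, where $C$ is a cyclic $p$-group and $|S|\in\{1,p\}$, and let $\FF_p^*\times\FF_p^*$ act on $G$ componentwise. The $S$-rings $\cyc(K,G)$ with $K\le\FF_p^*\times\FF_p^*$ are called \emph{diagonal}.

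$(2)$ Let $G=\gen{c}\oplus\gen{s}$, where $|c|=p^n$, $n\ge2$, and $|s|=p$. Put $z=p^{n-1}c$. An $S$-ring over $G$ is called \emph{parabolic} if, for some such $c$ and $s$, it has a basic set
\begin{equation}\label{parab}
X=\{\lambda(c+ys+\alpha y^2z):\ \lambda\in M,\ y\in\FF_p\},\qquad\text{where }\alpha\in\FF_p^*,\ M\le\FF_p^*.
\end{equation}
\end{defn}

In Section~\ref{secpar} we describe all parabolic $S$-rings and find the cyclotomic ones among them. Our main result is the following criterion.

\begin{theo}\label{main}
Let $p$ be an odd prime, $n\ge1$, and $\cA$ an $S$-ring over $\ZZ_p\times\ZZ_{p^n}$. Then the following statements are equivalent:

$(1)$ $\cA$ is schurian;

$(2)$ $\cA$ is locally schurian;

$(3)$ $\cA_T$ is cyclotomic for every $\cA$-section $T$ such that $T\cong\ZZ_p\times\ZZ_p$ or $\cA_T$ is parabolic.
\end{theo}

It rests on a structure theorem.

\begin{theo}\label{structure}
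Let $p$ be an odd prime, $n\ge2$, and $\cA$ an $S$-ring over $D=\ZZ_p\times\ZZ_{p^n}$. Then one of the following statements holds:

$(1)$ $\cA$ has rank $2$;

$(2)$ $\cA=\cA_C\otimes\cA_S$, where $D=C\oplus S$, $|S|=p$, and $\cA_C$ has rank $2$;

$(3)$ $\cA$ is diagonal;

$(4)$ $\cA$ is parabolic;

$(5)$ $\cA$ is a proper $U/L$-wreath product such that $\cA_{U/L}$ is diagonal.
\end{theo}

So all $S$-rings over $D$ are assembled from explicit ones and from $S$-rings over $\ZZ_p\times\ZZ_p$. We do not list the nonschurian $S$-rings over the latter group, and the criterion does not need such a list.

For $p=3$, Statement $(3)$ of Theorem~\ref{main} always holds, which gives the main theorem of \cite{Ry1}. For larger $p$, the parabolic sections cannot be omitted, and schurity cannot be tested on sections of bounded order.

\begin{corl}\label{three}
The groups $\ZZ_3\times\ZZ_{3^n}$ are Schur. For every $p\ge5$ and $n\ge2$, there is a nonschurian $S$-ring $\cA$ over $D=\ZZ_p\times\ZZ_{p^n}$ such that $\cA_T$ is cyclotomic for every $\cA$-section $T$ with $|T|<|D|$.
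\end{corl}

Finally, we find the exact range of the equivalence of $(1)$ and $(2)$ among abelian groups of odd order.

\begin{theo}\label{odd}
Let $G$ be an abelian group of odd order. All locally schurian $S$-rings over $G$ are schurian if and only if $G$ is not a direct product of two subgroups of composite order.
\end{theo}

The division into the nonregular, regular, and nontrivial radical cases is taken from \cite{MP,Ry1}, as is the idea of the counting in Lemma~\ref{nonregset}. In the regular case those papers inspect basic sets of size at most $6$, whereas here the size can be $p(p-1)$. We instead recover from a character sum the multiset of its terms, and average this multiset to obtain new $\cA$-sets. When the average degenerates, a planar function appears. Planar functions were used for $S$-rings over $\ZZ_p^3$ by Spiga and Wang \cite{SW}, and related nonschurian schemes on $2p^2$ points were constructed by Gy\"urki and Klin \cite{GK}. The gluing of automorphisms in Section~\ref{secschur} follows Evdokimov and Ponomarenko \cite{EP3}. The negative part of Theorem~\ref{odd} uses the construction from \cite[Theorem~4.1]{EKP2}.

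\section{Preliminaries}

An \emph{automorphism} of an $S$-ring $\cA$ over $G$ is a permutation $f$ of $G$ such that $x-y$ and $f(x)-f(y)$ always lie in the same basic set. The $S$-ring is schurian if and only if the stabilizer $\aut(\cA)_0$ is transitive on each basic set. In this case $\cA_T$ is schurian for all $\cA$-sections $T$. An automorphism permutes the cosets of every $\cA$-subgroup. Hence $\aut(\cA)_0$ acts componentwise on a direct sum of $\cA$-subgroups.

The basic sets of a tensor product $\cA_C\otimes\cA_S$ are the sums of basic sets of the factors. A set $X$ is \emph{$L$-invariant} if $L\le\rad(X)$. Given an $\cA$-section $U/L$, we call $\cA$ a \emph{$U/L$-wreath product}, or a \emph{generalized wreath product}, if all basic sets outside $U$ are $L$-invariant. It is \emph{proper} if $L\ne0$ and $U\ne G$. If $U=L$, we speak of a \emph{wreath product over $L$}. Any $S$-rings over $U$ and $G/L$ that induce the same $S$-ring over $U/L$ define a $U/L$-wreath product.

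We use the following standard facts without reference; see \cite{Wi,EKP2,EP4}.

\begin{lemm}
Let $\cA$ be an $S$-ring over $G$, $X$ a basic set, and $H$, $R$ two $\cA$-subgroups.

$(1)$ The elements having a given coefficient in an element of $\cA$ form an $\cA$-set. For a nonempty $\cA$-set $Y$, the groups $\gen{Y}$ and $\rad(Y)$ are $\cA$-subgroups.

$(2)$ The number $|X\cap(x+H)|$ is the same for all $x\in X$.

$(3)$ The natural isomorphism $H/(H\cap R)\to(H+R)/R$ maps basic sets to basic sets. In particular, if $G=H\oplus R$, then the projections of $X$ are basic sets.

$(4)$ \textup{(Schur)} If $u$ is coprime to $|G|$, then $uX$ is a basic set. We call it a \emph{conjugate} of $X$.
\end{lemm}

\begin{lemm}[{\cite[\S25]{Wi}; see also \cite[Section~2]{Ry1}}]\label{prim}
Let $a>b\ge0$ and $a>1$. An $S$-ring $\cA$ over $\ZZ_{p^a}\times\ZZ_{p^b}$ without nontrivial proper $\cA$-subgroups has rank $2$.
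\end{lemm}

\begin{lemm}[\cite{Po,EP1}]\label{cyclic}
Every $S$-ring over $\ZZ_p$ is diagonal. If $T$ is the principal section of a basic set $X$ of an $S$-ring $\cA$ over a cyclic $p$-group, then $\cA_T$ is diagonal or has rank $2$. In particular, if $X$ contains elements of different orders, then $X=\gen{X}\setminus\rad(X)$.
\end{lemm}

\begin{lemm}\label{local}
Let $\cA$ be locally schurian and $T$ an $\cA$-section. Then $\cA_T$ is locally schurian. If $T\cong\ZZ_p\times\ZZ_p$, then $\cA_T$ is cyclotomic.
\end{lemm}

\begin{proof}
The principal section of the image of a basic set $X$ is naturally isomorphic to a quotient of the principal section of $X$. This gives the first statement.

Let $T\cong\ZZ_p\times\ZZ_p$, and suppose first that $\cA_T$ is schurian. We use the description of the $2$-closed groups of degree $p^2$ in \cite{DW}. The group $\aut(\cA_T)$ normalizes the translations, or is $\sym(T)$, or is a direct or an imprimitive wreath product of two groups of degree $p$, or is $\sym(p)\wr\sym(2)$ in the product action. In the first case $\cA_T$ is cyclotomic. In the other cases its basic sets are the orbits of $GL_2(p)$, or of a group of diagonal, triangular, or monomial matrices, respectively.

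So we may assume that $T$ is not a principal section of $\cA_T$. If a basic set has radical $R\ne0$, then its conjugates cover $T\setminus R$. Then $\cA_T$ is a wreath product over $R$, and so is cyclotomic. Otherwise each basic set lies in a subgroup of order $p$, and all these subgroups are $\cA_T$-subgroups. Projecting one of them onto another along a third, we see that $\cA_T=\cyc(M,T)$ for a single group $M\le\FF_p^*$.
\end{proof}

The next fact is known \cite{EP1}, and has a short proof.

\begin{lemm}\label{normal}
Let $C$ be a cyclic $p$-group, $|C|\ge p^2$, and $M\le\FF_p^*$. Then every automorphism $f$ of $\cyc(M,C)$ that fixes $0$ is the multiplication by an element of $M$.
\end{lemm}

\begin{proof}
For $x\ne y$ there is a unique $\lambda_{xy}=\lambda_{yx}\in M$ with $f(x)-f(y)=\lambda_{xy}(x-y)$. Let $0\neq x-y\in pC$ and $x-w\notin pC$. Reduction modulo $pC$ gives $\lambda_{xw}=\lambda_{yw}$, and then subtraction gives $\lambda_{xy}=\lambda_{xw}$. So $\lambda_{xy}$ does not depend on the second index, and by symmetry it is constant.
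\end{proof}

We also need duality; see \cite{EP2}. Let $m$ be the exponent of $G$, let $\zeta$ be a primitive $m$th root of unity, and put $\widehat G=\operatorname{Hom}(G,\ZZ_m)$. For $\chi\in\widehat G$ and $Y\subseteq G$, we regard $\chi(Y)$ as a \emph{multiset} and put
$$\chi[Y]=\sum_{y\in Y}\zeta^{\chi(y)}.$$
Write $\chi\sim\chi'$ if $\chi[X]=\chi'[X]$ for all basic sets $X$. The classes of $\sim$ are the basic sets of the \emph{dual} $S$-ring $\widehat\cA$ over $\widehat G$, whose dual is $\cA$. An element of $\ZZ G$ lies in $\cA$ if and only if its character values are constant on these classes. The $\widehat\cA$-subgroups are the annihilators $H^\perp$ of the $\cA$-subgroups $H$, and the dual of $\cA_{U/L}$ is $\widehat\cA_{L^\perp/U^\perp}$. The dual of $\cyc(K,G)$ is $\cyc(K,\widehat G)$.

Let $m=p^n$, and call a coset of $p^{n-1}\ZZ_{p^n}$ in $\ZZ_{p^n}$ a \emph{$p$-gon}. The form of the cyclotomic polynomial gives the following.

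\begin{lemm}\label{roots}
If $A$ and $B$ are multisets in $\ZZ_{p^n}$ with $\sum_{a\in A}\zeta^a=\sum_{b\in B}\zeta^b$, then the difference of their multiplicity functions is constant on each $p$-gon. In particular, $A=B$ if neither contains a $p$-gon, and a multiset $A$ of size $p$ satisfies $\sum_{a\in A}\zeta^a=0$ if and only if it is a $p$-gon.
\end{lemm}

\begin{theo}[\cite{Gl,Hi,RS}]\label{planar}
Let $f:\FF_p\to\FF_p$ be planar, that is, let $y\mapsto f(y+h)-f(y)$ be a bijection for every $h\ne0$. Then $f$ is a polynomial of degree $2$.
\end{theo}

From now on $D=\ZZ_p\times\ZZ_{p^n}$ with $n\ge2$. Put $D_j=\{x\in D:p^jx=0\}$ and
$$Z=p^{n-1}D,\qquad \Phi=pD,\qquad E=D_1,\qquad W=D_{n-1}.$$
A subgroup not containing $Z$ has order at most $p$. The noncyclic subgroups are $D_1,\dots,D_n$, and $D/H$ is noncyclic if and only if $H\le\Phi$. For $2\le j\le n$ there are exactly $p$ cyclic subgroups of order $p^j$. As in \cite{MP,Ry1}, a subset of $D$ is \emph{highest} if it is not contained in $W$, and \emph{regular} if all its elements have the same order.

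\begin{lemm}\label{orders}
If $x$ and $y$ lie in a basic set $X$ of an $S$-ring over $D$ and $|x|>|y|$, then $x+Z\subseteq X$.
\end{lemm}

\begin{proof}
Since $y\neq0$, we have $|x|\ge p^2$. The integers congruent to $1$ modulo $|x|/p$ fix $y$, and hence $X$. The orbit of $x$ under them is $x+Z$.
\end{proof}

\section{$S$-rings over $D=\ZZ_p\times\ZZ_{p^n}$: basic sets containing elements of order $p$}

In this section and the next, $\cA$ is an $S$-ring over $D$ and $L$ is the least $\cA$-subgroup containing $Z$. Since radicals are $\cA$-subgroups, an $\cA$-set is $Z$-invariant if and only if it is $L$-invariant. We prove two lemmas.

\begin{lemm}\label{closure}
Either $L\in\{Z,E\}$, or $L$ has exponent at least $p^2$ and $L\setminus R$ is a basic set for a subgroup $R\neq Z$ of $L$ with $|R|\le p$.
\end{lemm}

\begin{lemm}\label{transversal}
Suppose that $L$ is cyclic and $L\ne Z$. Let $X$ be a basic set outside $L$ that meets $E$ and is not $Z$-invariant. Then one of the $\cA$-sets $X$ and $(X+L)\setminus X$ lies in $E$ and has exactly one element in each $L$-coset inside $X+L$.
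\end{lemm}

\begin{proof}[Proof of Lemma~\ref{closure}]
We may assume that $L\not\le E$. If $L$ is cyclic, then each of its nontrivial subgroups contains $Z$, so $\cA_L$ has rank $2$ by Lemma~\ref{prim}. Otherwise we may replace $D$ by $L$. Then no proper $\cA$-subgroup contains $Z$.

Let $X$ be the basic set containing a generator of $Z$, and let $Y$ be the union of its conjugates. The set $Y\setminus E$ is $Z$-invariant, and $Y\cap E$ consists of the generators of several, say $k$, subgroups of order $p$. Therefore
$$\chi[Y]=\chi[Y\cap E]\in\{-k,\ p-k\}\qquad\text{for all }\chi\notin Z^\perp.$$
No nontrivial $\widehat\cA$-subgroup lies in $Z^\perp$, so every nonzero character is equivalent to one outside $Z^\perp$. It follows that $(\un Y+k)(\un Y+k-p)$ is a multiple of $\un D$.

Put $R=D\setminus Y$. If $R=\{0\}$, then every nontrivial $\cA$-subgroup contains $Z$, and $\cA$ has rank $2$ by Lemma~\ref{prim}. Otherwise $\{0\}$, $Y$, and $R\setminus\{0\}$ are the basic sets of an $S$-ring of rank $3$. Since $Y$ generates $D$, Lemma~\ref{prim} shows that $R$ is a subgroup. It does not contain $Z$, so $|R|=p$ and $D/R$ is cyclic. By Lemma~\ref{prim} again, $\cA_{D/R}$ has rank $2$. Hence the conjugates of $X$ divide each $R$-coset in $Y$ into parts of equal size, and their number divides $p$. It also divides $p-1$, because the integers congruent to $1$ modulo $p$ fix $X$. Thus $X=Y=D\setminus R$.
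\end{proof}

\begin{proof}[Proof of Lemma~\ref{transversal}]
Put $\ell=|L|$ and $\nu=|X\cap(x+L)|$, where $x\in X$. By Lemma~\ref{orders}, the set $X\setminus E$ is $Z$-invariant. So some $Z$-coset in $E$ contains exactly $k$ elements of $X$, where $0<k<p$. An $L$-coset contains at most one $Z$-coset from $E$, whence $\nu\equiv k\pmod p$. Consequently, every $L$-coset meeting $X$ contains a $Z$-coset from $E$ with exactly $k$ elements of $X$. In particular, $k\le\nu$ and $p-k\le\ell-\nu$.

The set $L\setminus\{0\}$ is basic by Lemma~\ref{closure}, so $|(X+t)\setminus X|$ is the same for all nonzero $t\in L$. Averaging this number over $L\setminus\{0\}$ and over $Z\setminus\{0\}$, we obtain
$$\frac{\nu(\ell-\nu)}{\ell-1}=\frac{k(p-k)}{p-1}.$$
If $\nu<\ell/2$, then
$$\frac{\nu(\ell-\nu)}{\ell-1}\ge\frac{k(\ell-k)}{\ell-1}\ge\frac{k(p-k)}{p-1},$$
and, as $\ell>p$, equality forces $\nu=k=1$. If $\nu>\ell/2$, the same argument gives $\ell-\nu=p-k=1$.
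\end{proof}

\section{$S$-rings over $D=\ZZ_p\times\ZZ_{p^n}$: nonregular case}

Here and below we consider the condition
\begin{equation}\label{gener}
D\text{ is generated by the basic sets that are not $Z$-invariant.}
\end{equation}

\begin{theo}\label{nonreg}
Suppose that \eqref{gener} holds and that some highest nonregular basic set $X$ is not $Z$-invariant. Then Statement $(1)$ or $(2)$ of Theorem~\ref{structure} holds, or $X=D\setminus R$ for a subgroup $R\ne Z$ of order $p$.
\end{theo}

We first show that such a set meets $E$.

\begin{lemm}\label{nonregset}
A nonregular basic set $X$ disjoint from $E$ is $Z$-invariant.
\end{lemm}

\begin{proof}
Assume the contrary. Let $X_0$ be the set of elements of least order in $X$, and let this order be $p^m$, so that $m\ge2$. By Lemma~\ref{orders}, the set $X\setminus X_0$ is $Z$-invariant. Hence $\sigma=1+p^{m-1}$ does not fix $X$, and the stabilizer of $X$ in $\ZZ_{p^n}^*$ is $M\times(1+p^m\ZZ_{p^n})$ for some $M\le\FF_p^*$. The generators of a cyclic subgroup that lie in $X$ form at most one orbit of this stabilizer. So $|X_0|\le p|M|\le|X\setminus X_0|$, and
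$$\theta=|X\setminus X_0|/|X|\ge 1/2.$$

For $x\in X_0$, the elements $\sigma^jx$, $0\le j<p$, fill $x+Z$ and lie in the distinct basic sets $\sigma^jX$. Each of these sets meets $x+L$ in $\nu=|X\cap(x+L)|$ elements, so $\nu\le|L|/p$. It also follows that $|X\cap(X+t)|=\theta|X|$ for all nonzero $t\in Z$. The same equality then holds for all $t$ in the union $Y$ of the basic sets meeting $Z\setminus\{0\}$. Since $\sum_{t\in L}|X\cap(X+t)|=\nu|X|$, we get
\begin{equation}\label{count}
1+\theta|Y|\le|L|/p.
\end{equation}

If $L\ne E$, then $|Y|\ge(p-1)|L|/p\ge2|L|/p$ by Lemma~\ref{closure}, contrary to \eqref{count}. Let $L=E$. Then $|Y|\ge2(p-1)$. The image of $X$ in the cyclic group $D/E$ is nonregular, so it is a difference of two subgroups by Lemma~\ref{cyclic}. Hence $\theta\ge p/(p+1)>1/2$, which again contradicts \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonreg}]
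The set $X$ contains a $Z$-coset but is not $Z$-invariant, so $L\ne Z$. It meets $E$ by Lemma~\ref{nonregset}, so $E$ is not an $\cA$-subgroup. If $L$ is noncyclic, then it meets $X$ and hence contains it. Then $L=D$, and Lemma~\ref{closure} gives the result.

Let $L$ be cyclic. Then $\cA_L$ has rank $2$, and $X\subseteq L+E$ by Lemma~\ref{transversal}. So $|L|=p^n$ and $D=L+E$. By \eqref{gener}, some $L$-coset other than $L$ is not contained in a single basic set. This coset has an element of $E$, and the basic set of that element satisfies the hypothesis of Lemma~\ref{transversal}. We obtain a nonempty $\cA$-set in $E\setminus Z$. It generates an $\cA$-subgroup $S$ of order $p$, and $D=L\oplus S$.

Let $0\ne s\in S$ and $0\ne z\in Z$, and let $Y$ be the basic set containing $s+z$. It is disjoint from $S$, so it is not $Z$-invariant. It does not lie in $E$, for otherwise $E=S+\gen{Y}$ would be an $\cA$-subgroup. By Lemma~\ref{transversal}, it misses exactly one element of each $L$-coset that it meets. Thus $Y$ is the sum of $L\setminus\{0\}$ and the basic set containing $s$. This proves that $\cA=\cA_L\otimes\cA_S$.
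\end{proof}

\section{$S$-rings over $D=\ZZ_p\times\ZZ_{p^n}$: regular case}

Let $\cA$ be an $S$-ring over $D$. Call a basic set \emph{sparse} if it is highest, regular, and not $Z$-invariant. Equivalently, a basic set is sparse if it is not fixed by $\tau=1+p^{n-1}$.

\begin{theo}\label{regular}
Let $X$ be a sparse basic set of $\cA$.

$(1)$ If $p\nmid|X|$ and \eqref{gener} holds, then $\cA$ is diagonal.

$(2)$ If $p\mid|X|$ and $\rad(X)=0$, then $\cA$ is parabolic.
\end{theo}

We begin with some observations. The stabilizer $M_X$ of a sparse set $X$ in $\ZZ_{p^n}^*$ does not contain $\tau$, so it lies in $\FF_p^*$. If $X$ meets exactly $k$ of the $p$ cyclic subgroups of order $p^n$, then it consists of $k$ orbits of $M_X$. Therefore
\begin{equation}\label{size}
|X|=k|M_X|\qquad\text{and}\qquad|X\cap(x+W)|\le k\le p\quad\text{for all }x\in D.
\end{equation}
A character $\chi:D\to\ZZ_{p^n}$ is surjective if and only if $\chi\notin Z^\perp$. In this case the preimages of the residue classes modulo $p$ are the $W$-cosets. An element of $\ZZ D$ is constant on the $Z$-cosets if and only if all surjective characters vanish on it.

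\begin{lemm}\label{multiset}
$(1)$ Let $X$ be an $\cA$-set with fewer than $p$ elements in each $W$-coset. Then $\chi(X)=\chi'(X)$ for all surjective $\chi\sim\chi'$.

$(2)$ Let $Z$ be an $\cA$-subgroup, and let $Y\subseteq D$ contain no $Z$-coset. If $\chi(Y)=\chi'(Y)$ for all surjective $\chi\sim\chi'$, then $Y$ is an $\cA$-set.
\end{lemm}

\begin{proof}
Statement $(1)$ follows from Lemma~\ref{roots}, because a $p$-gon lies in one residue class modulo $p$. In Statement $(2)$, the character values of $p\un Y-\un Y\,\un Z$ are $0$ on $Z^\perp$ and $p\chi[Y]$ elsewhere. So this element lies in $\cA$, and $Y$ is the set on which its coefficients are positive.
\end{proof}

The main step is the following averaging argument.

\begin{lemm}\label{average}
If $\cA$ has a sparse basic set $X$ with $p\nmid|X|$, then there is a cyclic $\cA$-subgroup $C$ of order $p^n$ such that $\cA_C$ is diagonal. If $\widehat\cA$ has such a basic set, then there is an $\cA$-subgroup $S\ne Z$ of order $p$ such that $\cA_{D/S}$ is diagonal.
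\end{lemm}

\begin{proof}
The second statement is dual to the first. We have
$$\un X^{\,p^{n-1}}\equiv\sum_{x\in X}[p^{n-1}x]\pmod p.$$
The elements whose coefficients here are prime to $p$ form a nonempty $\cA$-set in $Z\setminus\{0\}$. So $Z$ is an $\cA$-subgroup.

Fix an epimorphism $x\mapsto\bar x$ from $D$ onto $\FF_p$ with kernel $W$. For $a\in\ZZ_{p^n}$, let $\bar a$ be its residue modulo $p$. Recalling that $\FF_p^*\le\ZZ_{p^n}^*$, put
$$c=\sum_{x\in X}\bar x^{-1}x.$$
Then $\bar c=|X|\ne0$ in $\FF_p$, so $c$ has order $p^n$. For a surjective $\chi$ there is $\kappa(\chi)\in\FF_p^*$ such that $\overline{\chi(x)}=\kappa(\chi)\bar x$ for all $x$, and hence
$$\chi(c)=\kappa(\chi)\sum_{a\in\chi(X)}\bar a^{-1}a.$$

Let $M$ be the stabilizer in $\FF_p^*$ of the set $\{\bar x:x\in X\}$, and let $\chi\sim\chi'$ be surjective. By \eqref{size} and Lemma~\ref{multiset}(1), we have $\chi(X)=\chi'(X)$. So $\lambda=\kappa(\chi')/\kappa(\chi)$ lies in $M$, and $\chi'(c)=\lambda\chi(c)$. Thus $\chi(Mc)=\chi'(Mc)$, and $Mc$ is an $\cA$-set by Lemma~\ref{multiset}(2). It generates $C=\gen{c}$ and has fewer than $p$ elements. By Lemma~\ref{cyclic}, $\cA_C$ is diagonal.
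\end{proof}

\begin{lemm}\label{diag}
Let $D=C\oplus S$, where $C=\gen{c}$ and $S=\gen{s}$ are $\cA$-subgroups of orders $p^n$ and $p$. If $\cA_C$ is diagonal, then so is $\cA$, with respect to this decomposition.
\end{lemm}

\begin{proof}
Let $\cA_C=\cyc(M,C)$ and $\cA_S=\cyc(N,S)$, where $M,N\le\FF_p^*$. Note that $Z$ and $W$ are $\cA$-subgroups. For $r\in\FF_p^*$, define $\rho_r(x+y)=x+ry$, where $x\in C$ and $y\in S$.

A basic set $X$ outside $W$ lies in $Ma+Nb$ for some generator $a$ of $C$ and some $b\in S$. So Lemma~\ref{multiset}(1) applies to it. Let $\chi\sim\chi'$ be surjective. Then $\chi(X)=\chi'(X)$ and $\chi(Ma)=\chi'(Ma)$. If $x+y\in X$, then $\chi(x)$ is the unique element of $\chi(Ma)$ congruent to $\chi(x+y)$ modulo $p$. Hence
$$\chi(x+ry)=r\chi(x+y)+(1-r)\chi(x)$$
is obtained from $\chi(x+y)$ by a rule that is the same for $\chi$ and $\chi'$. So $\chi(\rho_rX)=\chi'(\rho_rX)$, and $\rho_rX$ is an $\cA$-set by Lemma~\ref{multiset}(2).

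This holds for all $r$, so the maps $\rho_r$ permute the basic sets outside $W$. Together with the multiplications by units, they generate the abelian group $\aut(C)\times\aut(S)$, which acts regularly on $D\setminus(W\cup C)$. Therefore the basic sets in $D\setminus(W\cup C)$ are the orbits of one subgroup $K$ of this group. The projections of $K(c+s)$ are $Mc$ and $Ns$. So $K\le M\times N$, and the basic sets in $C$ and in $S$ are $K$-orbits too.

It remains to consider the basic sets in $Ma+S$, where $0\ne a\in\Phi$. The map
$$\varphi:\lambda a+y\mapsto\lambda(a+c)+y\qquad(\lambda\in M,\ y\in S)$$
is a bijection from $Ma+S$ onto $M(a+c)+S$ that commutes with $K$. If $\lambda a+\lambda'c=\lambda''(a+c)$ with $\lambda,\lambda',\lambda''\in M$, then $\lambda'=\lambda''$ by reduction modulo $\Phi$, and hence $\lambda=\lambda''$. It follows that
$$\varphi(Y)=(Y+Mc)\cap(M(a+c)+S),\qquad\varphi^{-1}(Y')=(Y'-Mc)\cap(Ma+S).$$
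So $\varphi$ and $\varphi^{-1}$ take $\cA$-sets to $\cA$-sets, and the basic sets in $Ma+S$ are $K$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
\textbf{Case 1: $p\nmid|X|$.} Take $C$ as in Lemma~\ref{average}, and let $\cA_C=\cyc(M,C)$ with $M\le\FF_p^*$. By \eqref{gener}, there are a basic set $X'$ outside $C$ and a surjective $\chi$ with $\chi[X']\ne0$. Since
$$\sum_{\eta\in C^\perp}(\chi+\eta)[X']=0,$$
the basic set $Y$ of $\widehat\cA$ containing $\chi$ meets $\chi+C^\perp$ in $\nu<p$ elements. The image of $Y$ in $\widehat D/C^\perp=\widehat C$ is an $M$-orbit of generators. So $|Y|=\nu|M|$ is prime to $p$, and $Y$ is sparse. Lemma~\ref{average} gives an $\cA$-subgroup $S$ with $D=C\oplus S$, and Lemma~\ref{diag} applies.

\textbf{Case 2: $p\mid|X|$.} Put $M=M_X$. Here $k=p$ in \eqref{size}, so the conjugates of $X$ cover $D\setminus W$, and $W$ is an $\cA$-subgroup. The set $X$ is equally divided among fewer than $p$ cosets of $W$. By \eqref{size}, each of them contains exactly $p$ of its elements, one from each cyclic subgroup of order $p^n$. Choose $c\in X$ and $s\in E\setminus Z$. Then $X=MX_1$, where
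$$X_1=X\cap(c+W)=\{F(y)c+ys:y\in\FF_p\}$$
for a function $F:\FF_p\to1+p\ZZ_{p^n}$ with $F(0)=1$.

Take a surjective $\chi$ with $\chi[X]\ne0$. Since $\sum_{j=0}^{p-1}(\tau^j\chi)[X]=\chi[X]\chi[Z]=0$, the basic set $Y$ of $\widehat\cA$ containing $\chi$ is not fixed by $\tau$. So it is sparse. Suppose that $p\nmid|Y|$. By Lemma~\ref{average}, there is an $\cA$-subgroup $S$ of order $p$ such that the image of $X$ in $D/S$ has size prime to $p$. Then $X$ is $S$-invariant, a contradiction. Hence $p\mid|Y|$, and by \eqref{size} the conjugates of $Y$ cover all surjective characters.

Consequently, the numbers $\chi[X]$ with $\chi$ surjective are Galois conjugate and nonzero. As $\chi[X]$ is a sum of Galois conjugates of $\chi[X_1]$, all $\chi[X_1]$ are nonzero as well. So no $\chi(X_1)$ is a $p$-gon, and no $\chi(X)$ contains a $p$-gon.

For $t\in\FF_p$, define $\chi_t(ac+ys)=a+p^{n-1}ty$. There is a unit $u_t$ with $\chi_t\sim u_t\chi_0$, and $\chi_t(X)=u_t\chi_0(X)$ by Lemma~\ref{roots}. Reduction modulo $p$ shows that the residue of $u_t$ lies in $M$. Since $MX=X$, we may assume in the last equality that $u_t\equiv1\pmod p$. Then we have an equality of multisets
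\begin{equation}\label{shift}
\{F(y)+p^{n-1}ty:y\in\FF_p\}=\{u_tF(y):y\in\FF_p\}.
\end{equation}
Multiply the elements on each side. As $\sum_yy=0$ in $\FF_p$, the product on the left is $\prod_yF(y)$. Thus $u_t^p=1$, that is, $u_t\equiv1\pmod{p^{n-1}}$. So the right-hand side of \eqref{shift} is a translate of $\chi_0(X_1)$, and
$$|\chi_t[X_1]|^2=\sum_{h\in\FF_p}\zeta^{p^{n-1}th}\sum_{y\in\FF_p}\zeta^{F(y+h)-F(y)}$$
does not depend on $t$. Hence the inner sum vanishes for each $h\ne0$. By Lemma~\ref{roots}, the differences $F(y+h)-F(y)$ form a $p$-gon $g+p^{n-1}\ZZ_{p^n}$. Their sum equals both $0$ and $pg$, so this $p$-gon is $p^{n-1}\ZZ_{p^n}$.

Therefore $F=1+p^{n-1}f$ for a planar function $f$ with $f(0)=0$. By Theorem~\ref{planar}, $f(y)=\alpha y^2+\beta y$ with $\alpha\ne0$. Replacing $s$ by $s+\beta p^{n-1}c$ brings $X$ to the form \eqref{parab}.
\end{proof}

\section{$S$-rings over $D=\ZZ_p\times\ZZ_{p^n}$: parabolic case}\label{secpar}

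Fix $c$, $s$, $z$, $\alpha$, $M$, and $X$ as in \eqref{parab}. Call an $S$-ring $\cB$ over $W/Z=\Phi/Z\oplus E/Z$ \emph{admissible} if both summands are $\cB$-subgroups and $\cB_{\Phi/Z}=\cyc(M,\Phi/Z)$.

\begin{theo}\label{parlist}
The map $\cA\mapsto\cB=\cA_{W/Z}$ is a bijection from the $S$-rings over $D$ that have $X$ as a basic set onto the admissible $S$-rings. The basic sets of $\cA$ are:

$(a)$ the conjugates of $X$;

$(b)$ the $M$-orbits in $\Phi$;

$(c)$ the preimages in $W$ of the basic sets of $\cB$ outside $\Phi/Z$.
\end{theo}

\begin{theo}\label{parschur}
In the above notation, the following statements are equivalent:

$(1)$ $\cA$ is schurian;

$(2)$ $\cB=\cyc(K,W/Z)$ for a group $K\le\{(\lambda,\pm\lambda):\lambda\in M\}$ whose first projection is $M$;

$(3)$ $\cA$ is cyclotomic.
\end{theo}

For $n\ge4$ every admissible $S$-ring is diagonal by Lemma~\ref{diag}. So in this case the $S$-rings in Theorem~\ref{parlist} correspond to the groups $K\le M\times\FF_p^*$ with first projection $M$, and the schurian ones to the groups on which $\mu^2=\lambda^2$ for all $(\lambda,\mu)\in K$.

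Put $X_1=\{c+ys+\alpha y^2z:y\in\FF_p\}$. The automorphisms
$$c\mapsto c+hs+\alpha h^2z,\qquad s\mapsto s+2\alpha hz\qquad(h\in\FF_p)$$
of $D$ form a group $Q$ of order $p$. It is transitive on $X_1$ and fixes $\Phi$ pointwise, and its orbits in $W\setminus\Phi$ are the $Z$-cosets. The orbits of $QM$ outside $W$ are the conjugates of $X$.

Let $u\equiv1\pmod p$ and $a=(u-1)c$, so that $uX_1=X_1+a$. We have $\un{X_1}\cdot\un{-X_1}=p+\un{E\setminus Z}$. Hence the part of $\un{uX}\cdot\un{-X}$ supported in $W$ is
\begin{equation}\label{xi}
\xi_a=\Bigl(\sum_{\lambda\in M}[\lambda a]\Bigr)\bigl(p+\un{E\setminus Z}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{parlist}]
Let $X$ be a basic set of $\cA$. Its conjugates cover $D\setminus W$, so $W$ is an $\cA$-subgroup and $\xi_a\in\cA$ for all $a\in\Phi$. Taking $a=0$, we see that $E$ and $Z$ are $\cA$-subgroups. For $a\ne0$, the elements with coefficient $p$ in $\xi_a$ form the set $Ma$. So $Ma$ and $\Phi$ are $\cA$-sets.

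Let $Y\subseteq W$ be a basic set and $g\in QM$. The element $\un Y\,\un X$ of $\cA$ is supported outside $W$, so it is fixed by $g$. Thus $\delta=\un{gY}-\un Y$ satisfies $\delta\un X=0$, and hence $\delta\un{X_1}=0$. For surjective $\chi$, the Gauss sum $\chi[X_1]$ is nonzero. Therefore $\delta$ is constant on the $Z$-cosets.

If $Y\subseteq\Phi$, then $\delta$ is supported in a set $Ma$, which contains no $Z$-coset. So $\delta=0$ for all $g$, and $Y=Ma$. If $Y\subseteq W\setminus\Phi$ and $g\in Q$, then the coefficients of $\delta$ sum to zero on each $Z$-coset. So $\delta=0$, and $Y$ is $Z$-invariant. Thus $\cB$ is admissible, and the basic sets are as stated.

Conversely, let $\cB$ be admissible. We check that the span of the sets $(a)$--$(c)$ is closed under multiplication. The sets $(b)$ and $(c)$ define an $S$-ring $\cA'$ over $W$, namely the $\Phi/Z$-wreath product of $\cyc(M,\Phi)$ and $\cB$. The product of a set $(a)$ and a set $(a)$ or $(b)$ is $QM$-invariant. So its part outside $W$ is a combination of sets $(a)$. Its part inside $W$ is zero or one of the elements \eqref{xi}, which lie in $\cA'$. Finally, let $Y$ be a set $(c)$. Since $X+Z$ is $E$-invariant, the product of $Y$ and a set $(a)$ is constant on the $E$-cosets. The image of $\un Y$ in $\ZZ(W/E)$ is a multiple of the sum of an $M$-orbit. So the product is $QM$-invariant, and it is supported outside $W$.
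\end{proof}

\begin{proof}[Proof of Theorem~\ref{parschur}]
Suppose that $(2)$ holds, and let $K$ act on $\gen{c}\oplus\gen{s}$ componentwise. Then $K$ normalizes $Q$ and fixes $X$, so $\cA=\cyc(QK,D)$ by Theorem~\ref{parlist}. Clearly, $(3)$ implies $(1)$.

To deduce $(2)$ from $(1)$, let $f\in\aut(\cA)_0$. Identify $ys+wz\in E$ with $(y,w)\in\FF_p^2$. Let $g=ac+y_0s\notin W$, and let $d\in\FF_p^*$ be the residue of $a$. The basic sets meeting $g+E$ are $Y=(a+kp^{n-1})X$, $k\in\FF_p$. The set $\Pi(g,Y)=E\cap(g-Y)$ is the parabola
$$w=-k-\alpha d^{-1}(y-y_0)^2.$$
The graph of every polynomial of degree $2$ arises in this way, and
\begin{equation}\label{pi}
f(\Pi(g,Y))=\Pi(f(g),Y),\qquad\Pi(g,\tau Y)=\Pi(g,Y)-dz.
\end{equation}

Let $d\mapsto d^*$ be the permutation induced by $f$ on $D/W=\FF_p$. A parabola meets each $Z$-coset of $E$ once, and $f$ permutes these cosets. So \eqref{pi} gives $f(e-dz)=f(e)-d^*z$ for all $e\in E$ and $d\ne0$. With $\lambda=1^*$, it follows that $d^*=\lambda d$ and
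$$f(y,w)=(\varphi(y),\ \lambda w+\psi(y))$$
for some functions $\varphi$ and $\psi$. By \eqref{pi}, for each polynomial $q$ of degree $2$ there is a polynomial $q^*$ of degree $2$ such that
$$q^*(\varphi(y))=\lambda q(y)+\psi(y),$$
and the leading coefficient of $q^*$ is that of $q$ divided by $\lambda$. Subtracting these identities for $q=y^2+y$ and $q=y^2$, we see that $\varphi$ is affine. So $\varphi(y)=\mu y$ for some $\mu$. Subtracting them for $q=2y^2$ and $q=y^2$ and comparing the coefficients of $y^2$, we get $\mu^2/\lambda=\lambda$. Thus $\mu=\pm\lambda$.

On $\Phi$ the map $f$ is the multiplication by $\lambda$. This is clear if $n=2$, and follows from Lemma~\ref{normal} if $n\ge3$. So $f$ acts on $W/Z$ as $(\lambda,\mu)$. The pairs obtained from all $f\in\aut(\cA)_0$ form a group $K$. If $\cA$ is schurian, then the first projection of $K$ is $M$ and $\cB=\cyc(K,W/Z)$.
\end{proof}

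\begin{remark}
For $p=3$, $n\ge3$, and $K=\FF_3^*\times\FF_3^*$, the $S$-ring $\cyc(QK,D)$ has basic sets of size $12$. It should be added to Table~1 in the arXiv version of \cite{Ry1}. We do not use that table.
\end{remark}

\section{$S$-rings over $D=\ZZ_p\times\ZZ_{p^n}$: nontrivial radical case}

In this section we prove Theorem~\ref{structure}. We need two lemmas.

\begin{lemm}\label{top}
Let $X$ be a basic set of an $S$-ring $\cA$ over $G$. Suppose that $\gen{X}=G$, $R=\rad(X)\ne0$, and $G/R$ is a cyclic $p$-group. Then $\cA$ is a proper $V/R$-wreath product for some $V$ such that $\cA_{V/R}$ is diagonal and the conjugates of $X$ cover $G\setminus V$.
\end{lemm}

\begin{proof}
By Lemma~\ref{cyclic}, $\cA_{G/R}$ has rank $2$ or is diagonal. In the first case take $V=R$. In the second, let $V/R$ be the subgroup of index $p$ in $G/R$.
\end{proof}

\begin{lemm}\label{core}
Let $\cA$ be an $S$-ring over $D$ satisfying \eqref{gener}. Then one of Statements $(1)$--$(4)$ of Theorem~\ref{structure} holds, or

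$(*)$ all highest basic sets generate $D$ and have the same radical $S$, where $|S|=p$ and $S\ne Z$.
\end{lemm}

\begin{proof}
Some highest basic set $X$ is not $Z$-invariant. By Theorems~\ref{nonreg} and~\ref{regular}, we may assume that $S=\rad(X)\ne0$. Then $|S|=p$, $S\ne Z$, $\gen{X}=D$, and $D/S$ is cyclic. The group $V$ from Lemma~\ref{top} is proper and contains $S$, so $V\le W$. Hence all highest basic sets are conjugate to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $L$ be the least $\cA$-subgroup containing $Z$, and let $U$ be generated by the basic sets that are not $Z$-invariant. Then $L\le U$, and $\cA$ is a $U/L$-wreath product. If $U=D$, we are done by Lemmas~\ref{core} and~\ref{top}. So let $U\ne D$.

If $U\le E$, then $|U/L|\le p$. If $U$ is cyclic, then it is generated by one basic set with trivial radical, so $\cA_U$ has rank $2$ or is diagonal. In these cases $\cA_{U/L}$ is diagonal, and Statement $(5)$ holds.

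Otherwise $U=D_j$ with $2\le j<n$, and Lemma~\ref{core} applies to $\cA_U$. If $\cA_U$ satisfies Statement $(1)$ or $(2)$, then $|U/L|\le p$. If it is diagonal, then $L=Z$ and $\cA_{U/L}$ is diagonal. So we may assume that $\cA_U$ is parabolic or satisfies $(*)$. Then every highest basic set of $\cA_U$ generates $U$. Intersecting with $U$, we see that
\begin{equation}\label{nocyclic}
\text{every cyclic $\cA$-subgroup has order less than $p^j$.}
\end{equation}

Let $X$ be a highest basic set of $\cA$ and $R=\rad(X)$. By \eqref{nocyclic}, $\gen{X}=D$. In view of Lemma~\ref{top}, it suffices to show that $D/R$ is cyclic.

Assume the contrary. Then $R\le\Phi$, and $|R|<p^j$ by \eqref{nocyclic}. So $R<U$ and $D/R\cong\ZZ_p\times\ZZ_{p^r}$ with $r\ge2$. The image of $X$ generates $D/R$ and has trivial radical. Hence Lemma~\ref{core} applies to $\cA_{D/R}$, and $(*)$ does not hold for it. Its rank is not $2$, because $R<U<D$. In each of the three remaining cases, $\cA_{D/R}$ has a cyclic $\cA_{D/R}$-subgroup $H/R$ containing $\Phi/R$; in the parabolic case this follows from Theorem~\ref{parlist}. The only noncyclic subgroups containing $\Phi$ are $W$ and $D$, and their images in $D/R$ are noncyclic. So $H$ is cyclic of order at least $p^{n-1}\ge p^j$, contrary to \eqref{nocyclic}.
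\end{proof}

\section{$S$-rings over $D=\ZZ_p\times\ZZ_{p^n}$: schurity}\label{secschur}

In this section we prove Theorem~\ref{main} and Corollary~\ref{three}. For $p\ge5$, the two factors of a generalized wreath product can induce different groups even on a section of order $p$. We therefore strengthen the induction hypothesis.

For an $S$-ring $\cA$ over $G$, let $\Gamma(\cA)$ consist of all $f\in\aut(\cA)$ with the following property: for every $\cA$-section $H/R$ of prime order and every $g\in G$, the map
$$h+R\mapsto f(g+h)-f(g)+R$$
is an automorphism of the group $H/R$. Then $\Gamma(\cA)$ is a group containing the translations. Call $\cA$ \emph{affinely schurian} if $\Gamma(\cA)_0$ is transitive on every basic set. Cyclotomic $S$-rings and $S$-rings of rank $2$ are affinely schurian. So are those in Statement $(2)$ of Theorem~\ref{structure}, since their only sections of prime order are $S$ and $D/C$.

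\begin{lemm}\label{glue}
Let $\cA$ be a $U/L$-wreath product over an abelian group $G$. If $\cA_U$ and $\cA_{G/L}$ are affinely schurian and $\cA_{U/L}$ is diagonal, then $\cA$ is affinely schurian.
\end{lemm}

\begin{proof}
Write $T=U/L=\gen{c}\oplus\gen{s}$ as in Definition~\ref{types}(1). An element of $\Gamma(\cA_T)_0$ acts on each summand as a multiplication, by the definition or by Lemma~\ref{normal}. So it is determined by the image of $c+s$. The groups $\Gamma(\cA_U)_0$ and $\Gamma(\cA_{G/L})_0$ induce on $T$ subgroups of $\Gamma(\cA_T)_0$ that are transitive on the basic set of $c+s$. Hence both induce the whole of $\Gamma(\cA_T)_0$.

Let $\bar f\in\Gamma(\cA_{G/L})_0$. Choose representatives $g_0=0,g_1,\dots$ of the $U$-cosets, and elements $g_i'\in\bar f(g_i+L)$ with $g_0'=0$. By the above, we can choose $f_i\in\Gamma(\cA_U)_0$ inducing on $T$ the map $t\mapsto\bar f(g_i+t)-\bar f(g_i+L)$. Put
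$$f(g_i+u)=g_i'+f_i(u),\qquad u\in U.$$
This permutation fixes $0$ and induces $\bar f$. It preserves the basic set of a difference $x-y\in U$ by the choice of the $f_i$. It preserves that of a difference outside $U$, because the basic sets there are $L$-invariant. So $f\in\aut(\cA)_0$.

Every $\cA$-subgroup lies in $U$ or contains $L$. If $H/R$ is an $\cA$-section with $H\not\le U$ and $L\not\le R$, then $R<R+L\le H\cap U<H$. Thus every $\cA$-section of prime order is a section of $U$ or of $G/L$, and $f\in\Gamma(\cA)$.

Let $x$ and $y$ lie in one basic set. If $x\in U$, first choose $f_0$ with $f_0(x)=y$, and then $\bar f$ agreeing with $f_0$ on $T$. If $x\notin U$, choose $\bar f$ with $\bar f(x+L)=y+L$, and take $g_1=x$ and $g_1'=y$. In both cases $f(x)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly, $(1)$ implies $(2)$. The basic set \eqref{parab} of a parabolic $S$-ring generates the group and has trivial radical. So $(2)$ implies $(3)$ by Lemma~\ref{local} and Theorem~\ref{parschur}.

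By Lemmas~\ref{cyclic}, \ref{top}, and~\ref{glue} and induction on the order, every $S$-ring over a cyclic $p$-group is affinely schurian. We prove by induction on $n$ that an $S$-ring $\cA$ satisfying $(3)$ is affinely schurian. If $n=1$, then $\cA$ is cyclotomic. If $n\ge2$, apply Theorem~\ref{structure}. In its first three cases there is nothing to prove, and in the fourth $\cA$ is cyclotomic by assumption. In the fifth, each of $U$ and $D/L$ is cyclic or isomorphic to $\ZZ_p\times\ZZ_{p^j}$ with $j<n$, and Statement $(3)$ passes to sections. So $\cA_U$ and $\cA_{D/L}$ are affinely schurian, and Lemma~\ref{glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
Let $p=3$. The group $\ZZ_3\times\ZZ_3$ is Schur \cite[Theorem~1.2]{EKP2}, so all its $S$-rings are cyclotomic by Lemma~\ref{local}. Every admissible $S$-ring has the form $\cyc(K,W/Z)$, where $K\le\FF_3^*\times\FF_3^*$ has first projection $M$. This is clear if $|W/Z|=3$, follows from the preceding remark if $|W/Z|=9$, and follows from Lemma~\ref{diag} otherwise. As $\FF_3^*=\{\pm1\}$, all parabolic $S$-rings are cyclotomic by Theorem~\ref{parschur}. So Statement $(3)$ of Theorem~\ref{main} always holds.

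Let $p\ge5$. In Theorem~\ref{parlist} take $M=1$, and let $\cB$ be the tensor product of the group ring of $\Phi/Z$ and the $S$-ring of rank $2$ over $E/Z$. Then $\cB$ has a basic set of size $p-1>2$, so $\cA$ is not schurian by Theorem~\ref{parschur}. Every nontrivial $\cA$-subgroup contains $Z$, and every proper one lies in $W$. The basic sets of $\cA_W$ and $\cA_{D/Z}$ are the orbits of the group generated by $Q$ and $1\times\FF_p^*$. Hence these two $S$-rings, and all their sections, are cyclotomic.
\end{proof}

\section{$S$-rings over abelian groups of odd order}

Theorem~\ref{odd} follows from Theorem~\ref{main} and the two lemmas below.

\begin{lemm}\label{product}
Let $G=G_1\oplus G_2$, where $|G_1|$ and $|G_2|$ are odd and composite. Then some locally schurian $S$-ring over $G$ is not schurian.
\end{lemm}

\begin{proof}
We use the construction from \cite[Theorem~4.1]{EKP2}. Choose $0<H_i<G_i$, and put $H=H_1\oplus H_2$. For $g=(g_1,g_2)$, let $R_g$ be the sum of those $H_i$ for which $g_i\notin H_i$. The sets $g+R_g$ define a tensor product of two wreath products. So the sets $X_g=\{g,-g\}+R_g$ also define an $S$-ring. For $g\in H$, replace $X_g$ by $\{(\pm g_1,\pm g_2)\}$, with independent signs.

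The new partition defines an $S$-ring $\cA$. To see this, it suffices to check that the part in $H$ of a product of two classes is invariant under the change of one sign. This is clear if one of the classes lies in $H$. Otherwise the product is $H_i$-invariant for some $i$, and its part in $H$ does not depend on the $i$th coordinate.

The $S$-ring $\cA_H$ is cyclotomic. For $g\notin H$, the $S$-ring over the cyclic group $\gen{X_g}/R_g$ is symmetric and has a basic set of the form $\{x,-x\}$ with $x$ a generator. So all its basic sets have the form $\{y,-y\}$. Thus $\cA$ is locally schurian.

Let $f\in\aut(\cA)_0$. It acts componentwise on $G_1\oplus G_2$. On each of the sections
$$(G_1/H_1)\oplus H_2,\qquad(G_1/H_1)\oplus(G_2/H_2),\qquad H_1\oplus(G_2/H_2),$$
all basic sets have the form $\{x,-x\}$. On such a section $f$ acts as $1$ or $-1$. Indeed, $f(x)=x$ and $f(y)=-y$ imply $x+y=\pm(x-y)$, so that $x=0$ or $y=0$. Consecutive sections have a nontrivial summand in common, so the three signs agree. Hence $f$ acts on $H$ as $\pm1$. Since $H$ contains a basic set of size $4$, $\cA$ is not schurian.
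\end{proof}

\begin{lemm}\label{ppq}
Let $G=\ZZ_p\times\ZZ_p\times\ZZ_q$, where $p$ and $q$ are odd primes, possibly equal. Then every locally schurian $S$-ring $\cA$ over $G$ is schurian.
\end{lemm}

\begin{proof}
For $p\ne q$, an $S$-ring over $\ZZ_{pq}$ has rank $2$, is a wreath product, or is cyclotomic \cite{KP}. Together with Lemmas~\ref{local} and~\ref{glue}, this shows that $\cA_T$ is affinely schurian whenever $|T|<|G|$. It also gives the following fact.

$(\dagger)$ \emph{If $0<R<H<G$ are $\cA$-subgroups and $\cA_H$ is not a wreath product over $R$, then $\cA_H$ is cyclotomic and $H=R\oplus R'$ for an $\cA$-subgroup $R'$.}

For cyclic $H$ this is immediate. For $H\cong\ZZ_p\times\ZZ_p$, write $\cA_H=\cyc(K,H)$. The group $K$ preserves $R$ and contains no transvection. So $p\nmid|K|$, and Maschke's theorem applies.

We may assume that $G$ is not a principal section. We may also assume that $\cA$ is not a proper $U/L$-wreath product, since then $|U/L|$ is $1$ or a prime and Lemma~\ref{glue} applies. If a basic set had a radical of prime index, its conjugates would cover the complement of this radical, and $\cA$ would be a wreath product. So every nontrivial radical of a basic set has prime order.

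\textbf{Step 1: all basic sets have trivial radical.} Suppose that $R=\rad(X)\ne0$ for a basic set $X$. By our assumptions, the basic sets that are not $R$-invariant generate $G$. Let $Y$ be one of them outside $R$.

We claim that there is an $\cA$-subgroup $R'\ne R$ of prime order. This is clear if $\rad(Y)\ne0$ or $\gen{Y}$ has prime order. Otherwise $H=\gen{Y}$ has prime index. If $R\not\le H$, then $H$ meets every $R$-coset, so $X\subseteq H$, which is absurd. Hence $R<H$, and $(\dagger)$ gives $R'$.

The $\cA$-subgroup $V=R\oplus R'$ has prime index. The set $X$ lies outside $V$, since otherwise it would meet $R'$. The conjugates of the image of $X$ in $G/R'$ cover the complement of $V/R'$. Therefore
\begin{equation}\label{YV}
Y+R'=Y+V\qquad\text{for every basic set $Y$ outside $V$.}
\end{equation}
This holds for any $\cA$-subgroup $R'$ complementing $R$ in $V$.

Now choose $Y$ outside $V$ that is not $R$-invariant. Its radical lies in $V$, because $Y$ does not meet $V$. If $\rad(Y)\ne0$, then \eqref{YV} with $R'=\rad(Y)$ shows that $Y$ is $R$-invariant. So $\rad(Y)=0$, and hence $\gen{Y}\ne G$. By \eqref{YV}, $G=\gen{Y}\oplus R'$, and the isomorphism $\gen{Y}\to G/R'$ takes $Y$ to a set with nontrivial radical. This is a contradiction.

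It follows that every element lies in a proper $\cA$-subgroup, and that $(\dagger)$ applies to all $\cA$-subgroups $0<R<H<G$.

\textbf{Step 2: there is a decomposition $G=V\oplus P$ with $V\cong\ZZ_p\times\ZZ_p$ such that $P$ and all subgroups of $V$ are $\cA$-subgroups.} If $p\ne q$, then every subgroup of order $pq$ is cyclic and maximal, so it is an $\cA$-subgroup. The intersection of two of them is the subgroup $P$ of order $q$, and $(\dagger)$ gives the rest.

Let $p=q$. There are at least two $\cA$-subgroups of order $p^2$. Otherwise all elements outside some subgroup of order $p^2$ would generate $\cA$-subgroups of order $p$, and their sums would give a contradiction. Applying $(\dagger)$ to two of them and their intersection, we get $G=R_1\oplus R_2\oplus R_3$ with $\cA$-subgroups $R_i=\gen{r_i}$ of order $p$.

The element $r_1+r_2+r_3$ lies in a proper $\cA$-subgroup $H$. Adding $R_1$ if necessary, we may assume that $|H|=p^2$. The group $H$ contains at most one $R_i$. After renumbering, it contains neither $R_1$ nor $R_2$. Then $V=R_1\oplus R_2$ has three $\cA$-subgroups of order $p$, namely $R_1$, $R_2$, and $H\cap V$. So the cyclotomic $S$-ring $\cA_V$ is defined by a group of scalars, and we can take $P=R_3$.

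\textbf{Step 3: $\cA$ is cyclotomic.} For each $R<V$ of order $p$, $(\dagger)$ gives $\cA_{R\oplus P}=\cyc(K_R,R\oplus P)$ for a unique $K_R\le\FF_p^*\times\FF_q^*$. The projection of $R\oplus P$ onto $R'\oplus P$ along a third subgroup of order $p$ in $V$ preserves basic sets and commutes with $\FF_p^*\times\FF_q^*$. So $K=K_R$ does not depend on $R$, and $\cA=\cyc(K,G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
The necessity is Lemma~\ref{product}. Suppose that $G$ is not a direct product of two subgroups of composite order, and decompose it into cyclic groups of prime power order. There is at most one factor, or there are two and one of them has prime order, or there are three and all have prime order. So $G$ is cyclic of order $q^k$, $pq^k$, or $pqr$ with distinct primes $p$, $q$, $r$, or $G\cong\ZZ_p\times\ZZ_{p^n}$, or $G$ is as in Lemma~\ref{ppq}. These cyclic groups are Schur by \cite[Theorem~1.1]{EKP1}. The other two cases are Theorem~\ref{main} and Lemma~\ref{ppq}.
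\end{proof}

\end{document}
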